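\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Amax}{\mathcal{A}_{\max}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PE}{\widetilde{\mathbf{E}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sos}{\mathsf{SoS}}
\newcommand{\mom}[1]{[\![\,#1\,]\!]}
\newcommand{\Mom}[1]{\Bigl[\!\!\Bigl[\,#1\,\Bigr]\!\!\Bigr]}

\title{\bf Short Proofs of the Sum-of-Squares Bounds for\\ Random Tensors on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

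\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\A$ be an order-$d$ tensor in dimension $n$ whose entries are independent random signs, and write
\[
\Amax:=\max_{\|x\|=1}\langle \A,x^{\otimes d}\rangle .
\]
Bhattiprolu, Guruswami and Lee estimated the factor by which the degree-$q$ Sum of Squares (SoS)
relaxation exceeds $\Amax$. We give short, self-contained proofs of both of their main theorems.
\begin{itemize}
\item For all $2\le d\le q\le n$ with $q$ even, the factor is w.h.p.\ at most $(Cn/q)^{d/4-1/2}$,
where $C$ is an absolute constant. This also removes the polylogarithmic loss in their bound. One
inequality for Gaussian block matrices, proved here in two paragraphs, handles both even and odd $d$.
\item For $d=q$, the factor is w.h.p.\ at least $2^{-O(q)}(n/q)^{q/4-1/2}$. The witness is the
uniform measure on the hypercube, perturbed by a multiple of the objective.
\end{itemize}
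\end{abstract}

\section{Introduction}

A quadratic form in $n$ variables with random $\pm1$ coefficients has maximum of order $\sqrt n$ on
the unit sphere, and one eigenvalue computation proves it. A random form of fixed degree $d\ge3$
also has maximum of order $\sqrt n$ \cite{TS14}, but the best known polynomial-time certificates
only reach order $n^{d/4}$. The Sum of Squares (SoS) hierarchy closes this gap gradually as its
degree $q$ grows from a constant to $n$.

Bhattiprolu, Guruswami and Lee \cite{BGL17} quantified this trade-off. Their upper bound counts
closed walks in a symmetrized power of the tensor, with a second and longer count for odd $d$.
Their lower bound rests on an inductive analysis of the moment matrix of the semicircle law. In
this paper we prove both bounds without any of these computations.

\subsection{Our Results}

For $\A\in(\R^n)^{\otimes d}$ let $f(x):=\langle\A,x^{\otimes d}\rangle$, so that $\Amax$ is the
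maximum of $f$ on the unit sphere. Let $\sos_q(f)$ be the value of the degree-$q$ relaxation,
defined in Section~\ref{sec:sos}. All constants in this paper are absolute, so $d$ and $q$ may
grow with $n$.

\medskip\noindent\textbf{SoS degree equal to the order.}
The first statement is Theorem~1.1 of \cite{BGL17}.

\begin{theorem}\label{thm:q}
Let $q\le n$ be even, and let $\A\in(\R^n)^{\otimes q}$ have independent Rademacher entries. With
probability $1-O(1/n)$,
\[
2^{-O(q)}\Bigl(\frac nq\Bigr)^{q/4-1/2}\ \le\ \frac{\sos_q(f)}{\Amax}\ \le\
2^{O(q)}\Bigl(\frac nq\Bigr)^{q/4-1/2}.
\]
\end{theorem}

\medskip\noindent\textbf{Arbitrary SoS degree.}
The second is Theorem~1.2 of \cite{BGL17}, with $Cn$ in place of $\widetilde O(n)$.

\begin{theorem}\label{thm:d}
Let $2\le d\le q\le n$ with $q$ even, and let $\A\in(\R^n)^{\otimes d}$ have independent
Rademacher entries. With probability $1-O(1/n)$,
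\[
\frac{\sos_q(f)}{\Amax}\ \le\ \Bigl(\frac{Cn}{q}\Bigr)^{d/4-1/2}.
\]
\end{theorem}

\begin{remark}
The upper bound in Theorem~\ref{thm:q} is the case $d=q$ of Theorem~\ref{thm:d}, so it needs no
proof of its own. We put no divisibility condition on $q$, and we treat every odd order, whereas
\cite{BGL17} writes out only $d=3$.
\end{remark}

\begin{remark}
We use the relaxation of \cite{BGL17}, whose only constraint is $\|x\|^q=1$. Our upper bound
therefore also holds under the stronger constraint $\|x\|^2=1$. So does our lower bound, because
the witness satisfies that constraint.
\end{remark}

\subsection{Related Work}

\noindent\textbf{Upper Bounds.}
Constant-degree certificates appear in \cite{MR14,HSS15}, and the trade-off for growing degree was
found in \cite{BGL17} and \cite{RRS17}. The simplest earlier arguments that we know are those of
Wein, El Alaoui and Moore \cite{WEM19} and Hastings \cite{Has20}, which use a matrix that is linear
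in the tensor when $d$ is even. The Kikuchi matrices of \cite{WEM19} give certificates over the
hypercube rather than the sphere. They are analyzed by a matrix Chernoff bound for even $d$, and by
a matrix Bernstein inequality together with moment calculations for odd $d$. Hastings uses bosonic
creation and annihilation operators, which are suited to the sphere. He works with Gaussian tensors
of fixed order (complex ones for odd $d$), at levels up to a small power of $n$. Both analyses lose
a logarithmic factor, as does the recent trace analysis for odd order in \cite{CdX26}. Kothari and
Xu \cite{KX26} removed the logarithm for Kikuchi matrices at levels up to $n^\delta$, by a charging
scheme for closed walks. For fixed even order, Bandeira et al.\ \cite{BKN26} extended this to
levels $O(n/\log^2n)$.

For even $d$ our argument is a relative of \cite{WEM19,Has20}, and our operators are Hastings's
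placed on two registers. The main change is that we split off an $n\times n$ Gaussian matrix. This
lets us replace matrix concentration by an inequality of Haagerup and Thorbj{\o}rnsen \cite{HT99},
whose proof we include, following Pisier \cite[Section 4]{Pis14} and Buchholz \cite{Buc01}. For
$d=4$, the idea of singling out one tensor factor already appears in Lancien's computation of the
mean width of $k$-extendible states \cite{Lan15}.

The saving is greatest for odd $d$, where we need no further moment calculation. We start from the
usual Cauchy--Schwarz step \cite{CGL04,HSS15} and classical Gaussian decoupling \cite{dlPG99}, and
then apply the same inequality twice. Decoupling followed by iterated matrix inequalities was used
for the basic SoS level in \cite{BLNvH25}.

\medskip\noindent\textbf{Lower Bounds.}
Lower bounds for $q\gg d$ are given in \cite{HKP17,PR20}, and we do not address that regime. For
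$q=d$ we keep two ideas of \cite{BGL17}: perturb a positive definite moment matrix by the
multilinear part of $f$, and bound the perturbation with a net. Starting from the hypercube makes
their semicircle construction unnecessary. The resulting functional can be viewed as the linear
term of pseudo-calibration \cite{BHK16}. See \cite{KBG17} for a related degree-$4$ lower bound on
the hypercube.

\subsection{Organization}
Section~\ref{sec:prelim} collects elementary facts, and Section~\ref{sec:overview} explains the
ideas. Theorem~\ref{thm:d} is proved in Section~\ref{sec:even} for even $d$ and in
Appendix~\ref{app:odd} for odd $d$. Section~\ref{sec:lower} proves the lower bound in
Theorem~\ref{thm:q}.

\section{Notation and Preliminaries}\label{sec:prelim}

For a tuple $I=(i_1,\dots,i_j)\in[n]^j$ put $x^I:=x_{i_1}\cdots x_{i_j}$, and let $\oplus$ denote
concatenation. Sets and multi-indices give monomials $x^S$ and $x^\alpha$ in the usual way. We use
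$\|\cdot\|$ for Euclidean and operator norms, and $a\lesssim b$ means $a=O(b)$.

\subsection{Matrices}
For a random number or matrix $Z$, and for a finite family $(Z_a)$ of matrices, put
\[
\mom{Z}:=\bigl(\E\|Z\|^{2n}\bigr)^{1/(2n)},\qquad
\sigma(Z_a):=\max\Bigl\{\Bigl\|\sum_aZ_a^TZ_a\Bigr\|,\ \Bigl\|\sum_aZ_aZ_a^T\Bigr\|\Bigr\}^{1/2}.
\]
So $\sigma(Z_a)$ is the larger of the norms of the block column and the block row formed by the
$Z_a$. A \emph{Gaussian} matrix or tensor has independent $N(0,1)$ entries. Besides Wick's formula
and Hoeffding's inequality, we use two textbook facts
\cite[Corollary 5.35, Lemmas 5.2 and 5.4]{Ver12}.
\begin{itemize}
\item An $a\times b$ Gaussian matrix $G$ satisfies
$\Pr[\|G\|>\sqrt a+\sqrt b+t]\le2e^{-t^2/2}$. Hence
\begin{equation}\label{eq:gauss}
\mom{G}\lesssim\sqrt a+\sqrt b+\sqrt n .
\end{equation}
\item There is a set of at most $9^N$ unit vectors in $\R^N$ such that every symmetric matrix
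$\Phi$ has $\|\Phi\|\le2|c^T\Phi c|$ for some $c$ in the set.
\end{itemize}

\subsection{SoS Hierarchy}\label{sec:sos}
Fix an even $q$. A \emph{pseudo-expectation} is a linear functional $\PE$ on polynomials of degree
at most $q$ such that $\PE 1=\PE\|x\|^q=1$, and $\PE P^2\ge0$ whenever $\deg P\le q/2$. Define
\[
\sos_q(h):=\sup_{\PE}\ \PE h,\qquad \nu(h):=\sup_{\PE}\ |\PE h| .
\]
Evaluation at a unit vector is a pseudo-expectation, so $\Amax\le\sos_q(f)\le\nu(f)$.

\begin{claim}\label{clm:sos}
Let $u,v$ be vectors of polynomials of degree at most $q/2$, and let $M$ be a real matrix.
\begin{enumerate}
\item[(a)] $|\PE\,u^TMv|\le\|M\|\,(\PE\|u\|^2\cdot\PE\|v\|^2)^{1/2}$.
\item[(b)] $0\le\PE\|x\|^{2j}\le1$ for $0\le j\le q/2$.
\item[(c)] $\nu(h)^m\le\nu(h^m)$ if $m$ is a power of two and $m\deg h\le q$.
\end{enumerate}
\end{claim}
\begin{proof}
For (a), apply Cauchy--Schwarz to the positive semidefinite form $(u,v)\mapsto\PE\,u^Tv$, and note
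that $\|M\|^2\|v\|^2-\|Mv\|^2$ is a sum of squares. The sequence in (b) is nonnegative and equals
$1$ at both ends. It is convex, since its second differences are
$\PE\|x\|^{2j-2}(1-\|x\|^2)^2\ge0$. For (c), iterate $(\PE h)^2\le\PE h^2$.
\end{proof}

By (a) and (b), $\nu$ is finite, so it is a seminorm.

\subsection{Reduction to a Gaussian Estimate}
The theorems concern a ratio, so we need a lower bound on its denominator.

\begin{claim}\label{clm:max}
If $d\ge2$ and $\A$ has independent Rademacher entries, then $\Amax\ge\sqrt n/2$ with probability
$1-O(1/n)$.
\end{claim}
\begin{proof}
For $2\le j\le n$ let $b_j$ be the coefficient of $x_1^{d-1}x_j$ in $f$. The $b_j$ are independent
sums of $d$ signs, so $b_j^2$ has mean $d$ and variance at most $2d^2$. By Chebyshev's inequality,
$\|b\|^2\ge0.9\,dn$ with probability $1-O(1/n)$. At the unit vector
$x=\bigl(\sqrt{1-1/d},\ b/(\sqrt d\,\|b\|)\bigr)$ these monomials then contribute
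\[
(1-1/d)^{(d-1)/2}\,\|b\|/\sqrt d\ \ge\ \sqrt{0.9\,n/e}\ >\ 0.57\sqrt n .
\]
Given $b$, the rest of $f(x)$ has mean zero and variance at most $\|x\|^{2d}=1$. A second use of
Chebyshev's inequality finishes the proof.
\end{proof}

We will prove that a \emph{Gaussian} tensor of order $d$, with $3\le d\le q\le n$, satisfies
\begin{equation}\label{eq:goal}
\mom{\nu(f)}\ \lesssim\ \sqrt n\,(120\,n/q)^{d/4-1/2}.
\end{equation}
This implies Theorem~\ref{thm:d}. Indeed, the conditional mean of a Gaussian tensor given its signs
is $\sqrt{2/\pi}$ times a Rademacher tensor. As $\nu$ is a seminorm, Jensen's inequality transfers
\eqref{eq:goal} to Rademacher tensors. Markov's inequality then gives
\begin{equation}\label{eq:whp}
\Amax\le\sos_q(f)\lesssim\sqrt n\,(120\,n/q)^{d/4-1/2}
\qquad\text{with probability at least }1-9^{-n}.
\end{equation}
Divide by the bound of Claim~\ref{clm:max}. The implied constant can be absorbed into $C$, because
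the exponent is at least $1/4$. In the remaining case $d=2$, the form $\Amax\|x\|^2-f$ is a sum of
squares. So the ratio equals $1$ whenever $\Amax>0$, by Claim~\ref{clm:sos}(b).

\section{Overview of the Method}\label{sec:overview}

\noindent\textbf{Splitting Off a Gaussian Matrix.}
Write $f=\sum_a(x^TG_ax)\,P_a(x)$, where the $G_a$ are $n\times n$ Gaussian matrices and the $P_a$
are monomials of degree $d-2$. We replace each $P_a$ by a matrix $Z_a$, in a way that respects
products. A power $f^m$ is then represented by a product of $m$ copies of $H=\sum_aG_a\otimes Z_a$.
Separate symmetrization of rows and columns, as in \cite{BGL17,RRS17}, is built into the $Z_a$.
Because the representation factors, we only have to bound $H$, which is linear in the tensor.

The two terms of our bound have separate sources. The matrices $G_a$ contribute $\sqrt n$, and each
of the other $d-2$ indices contributes $O((n/q)^{1/4})$. The $Z_a$ have dimension $2^{O(n)}$, and
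an $n\times n$ Gaussian matrix has norm $O(\sqrt n)$ up to its $2n$-th moment. So the dimension
costs only a constant factor.

\medskip\noindent\textbf{Perturbing the Hypercube.}
Multilinear monomials are orthonormal on $\{\pm1\}^n$, so the moment matrix of the uniform measure
is the identity in that basis. Adding a multilinear form of degree $q$ to the density changes only
the block of degree $q/2$. Positivity therefore reduces to a single norm bound.

\section{Upper Bound for Tensors of Even Order}\label{sec:even}

We begin with the Haagerup--Thorbj{\o}rnsen inequality, in the form that we need.

\begin{lemma}\label{lem:block}
Let $(Z_a)$ be real $D\times D$ matrices with $D\le16^n$, and let $(G_a)$ be independent
$n\times n$ Gaussian matrices. Then $H:=\sum_aG_a\otimes Z_a$ satisfies
$\mom{H}\lesssim\sqrt n\,\sigma(Z_a)$.
\end{lemma}
\begin{proof}
Let $\sigma:=\sigma(Z_a)$. For a pairing $\pi$ of $[2n]$, write $(a_1,\dots,a_{2n})\sim\pi$ if
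paired positions have equal labels. Expanding the trace and applying Wick's formula gives
\[
\E\Tr\bigl(G_{a_1}^TG_{a_2}\cdots G_{a_{2n-1}}^TG_{a_{2n}}\bigr)
=\sum_{\pi:\ (a_1,\dots,a_{2n})\sim\pi}w_\pi .
\]
Here $w_\pi\ge0$ is the number of terms of the trace in which paired factors are read at the same
matrix position. It does not depend on the labels. Taking all labels equal shows that
$\sum_\pi w_\pi=\E\Tr(G^TG)^n\le n\,\E\|G\|^{2n}$, where $G$ is one Gaussian matrix. Also
\[
\E\|H\|^{2n}\le\E\Tr(H^TH)^n=\sum_\pi w_\pi\Tr Z_\pi,\qquad
Z_\pi:=\sum_{(a_1,\dots,a_{2n})\sim\pi}Z_{a_1}^TZ_{a_2}\cdots Z_{a_{2n-1}}^TZ_{a_{2n}} .
\]

We claim that $\|Z_\pi\|\le\sigma^{2n}$. Evaluate the product from right to left, keeping the label
of each unfinished pair in an extra tensor factor. Let $Y_a$ denote $Z_a$ or $Z_a^T$, whichever
occurs at the current position. On first meeting a pair, create its factor by the map
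$y\mapsto\sum_aY_ay\otimes\e_a$. On meeting it again, remove the factor by the map
$y\otimes\e_a\mapsto Y_ay$. Both maps act as the identity on the other extra factors. The first is
a block column and the second is a block row, so each has norm at most $\sigma$. The composition of
these $2n$ maps is $Z_\pi$, which proves the claim. Hence
$\mom{H}\le(nD)^{1/(2n)}\sigma\mom{G}\lesssim\sqrt n\,\sigma$, by \eqref{eq:gauss}.
\end{proof}

\paragraph{Lifting polynomials to matrices.}
Fix $s\ge1$ with $2s+2\le q\le n$. Let $m$ be the largest power of two with $m(2s+2)\le q$, and put
\[
k:=ms,\qquad\theta:=\sqrt{2nk}.
\]
Then $q/8\le k\le n$. Let $V$ have an orthonormal basis $\e_\alpha$ indexed by $\alpha\in\N^n$ with
$|\alpha|\le k$. Let $\partial_i$ send $\e_\alpha$ to $\sqrt{\alpha_i}\,\e_{\alpha-1_i}$, where
$1_i$ is the $i$-th unit multi-index. (This is $\partial/\partial y_i$ in the basis
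$y^\alpha/\sqrt{\alpha!}$.) The $\partial_i$ commute. For tuples $I,J$ of equal length define
\[
X_{IJ}:=(\partial^I)^T\otimes\partial^J\quad\text{on }V\otimes V,
\qquad\text{where }\dim(V\otimes V)=\tbinom{n+k}{k}^2\le16^n .
\]
We call $\sum_{I,J\in[n]^j}c_{IJ}X_{IJ}$ an \emph{order-$j$ lift} of the polynomial
$\sum_{I,J}c_{IJ}x^Ix^J$.

\begin{lemma}\label{lem:lift}
Lifts have the following properties.
\begin{enumerate}
\item[(a)] Lifts commute. A product of lifts is a lift of the product, and the orders add.
\item[(b)] The family $(X_{IJ})_{I,J\in[n]^j}$ has $\sigma(X_{IJ})\le\theta^j$.
\item[(c)] There are vectors $u,v$ of degree-$k$ forms, with $\|u\|^2=\|v\|^2=\|x\|^{2k}/k!$, such
that $u^TZv=P$ whenever $Z$ is an order-$k$ lift of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $X_{IJ}X_{I'J'}=X_{I\oplus I',J\oplus J'}=X_{I'J'}X_{IJ}$.

The matrices $\partial_i^T\partial_i$ and $\partial_i\partial_i^T$ are diagonal, with entries
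$\alpha_i$ and at most $\alpha_i+1$ respectively. So $\sum_i\partial_i^T\partial_i\preceq k\Id$ and
$\sum_i\partial_i\partial_i^T\preceq2n\Id$. Summing over one index at a time gives
\[
\sum_{I,J}X_{IJ}^TX_{IJ}
=\Bigl(\sum_I\partial^I(\partial^I)^T\Bigr)\otimes\Bigl(\sum_J(\partial^J)^T\partial^J\Bigr)
\preceq(2n)^jk^j\,\Id .
\]
The same bound holds for $\sum X_{IJ}X_{IJ}^T$, which proves (b).

For (c), let $\phi:=\sum_{|\alpha|=k}x^\alpha\e_\alpha/\sqrt{\alpha!}$. Then
$\|\phi\|^2=\|x\|^{2k}/k!$, and $\partial^I\phi=x^I\e_0$ for $I\in[n]^k$. Take
$u:=\phi\otimes\e_0$ and $v:=\e_0\otimes\phi$.
\end{proof}

\begin{lemma}\label{lem:cert}
Let $Z_a$ be an order-$s$ lift of $P_a$, and let $(G_a)$ be independent $n\times n$ Gaussian
matrices. Then $h:=\sum_a(x^TG_ax)P_a$ satisfies
\[
\mom{\nu(h)}\ \lesssim\ \sqrt n\,(120\,n/q)^{s/2}\cdot\sigma(Z_a)/\theta^s .
\]
\end{lemma}
\begin{proof}
Let $H:=\sum_aG_a\otimes Z_a$. On $(\R^n)^{\otimes m}\otimes V\otimes V$, let $H_t$ act as $H$ on
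the $t$-th copy of $\R^n$ together with $V\otimes V$, and as the identity elsewhere. Then
\[
H_1\cdots H_m=\sum_{a_1,\dots,a_m}G_{a_1}\otimes\cdots\otimes G_{a_m}\otimes(Z_{a_1}\cdots Z_{a_m}).
\]
The last factor is an order-$k$ lift of $P_{a_1}\cdots P_{a_m}$. So Lemma~\ref{lem:lift}(c) gives
\[
h^m=(x^{\otimes m}\otimes u)^T\,H_1\cdots H_m\,(x^{\otimes m}\otimes v).
\]
Both vectors have degree $m+k\le q/2$ and squared norm $\|x\|^{2(m+k)}/k!$. By
Claim~\ref{clm:sos}, $\nu(h)^m\le\|H\|^m/k!$. Since $k!\ge(k/e)^{ms}$, we get
$\nu(h)\le(e/k)^s\|H\|$. Now apply Lemma~\ref{lem:block}, and use
$(e\theta/k)^2=2e^2n/k\le120\,n/q$.
\end{proof}

The even case follows at once.

\begin{theorem}\label{thm:even}
The bound \eqref{eq:goal} holds for even $d\ge4$.
\end{theorem}
\begin{proof}
Let $d=2s+2$. Then $f=\sum_{I,J\in[n]^s}(x^TG_{IJ}x)\,x^Ix^J$, where
$G_{IJ}[i,j]:=\A[(i,j)\oplus I\oplus J]$. Apply Lemma~\ref{lem:cert} to the lifts $X_{IJ}$, for
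which $\sigma(X_{IJ})\le\theta^s$.
\end{proof}

\section{Proof of the Lower Bound in Theorem~\ref{thm:q}}\label{sec:lower}

The ratio is at least $1$ when $\Amax>0$, which settles the cases $q=2$ and $q=n$. So let
$4\le q<n$ and $d=q$. In this section $k:=q/2$ and $N:=\binom nk$. For each $q$-element set
$S\subseteq[n]$, let $f_S$ be the coefficient of $x^S$ in $f$. The $f_S$ are independent, and each
is a sum of $q!$ independent signs.

\subsection{The Perturbation}
Let $\Phi$ be the symmetric matrix indexed by $k$-element subsets of $[n]$, with
$\Phi[U,W]:=f_{U\cup W}$ if $U\cap W=\emptyset$ and $\Phi[U,W]:=0$ otherwise. Put
$\lambda:=5\sqrt{2^q\,q!\,N}$.

\begin{lemma}\label{lem:phi}
With probability $1-O(1/n)$, we have $\|\Phi\|\le\lambda$ and $\sum_Sf_S^2\ge\frac12(n/e)^q$.
\end{lemma}
\begin{proof}
For a unit vector $c$ we have $c^T\Phi c=\sum_Sf_St_S$, where $t_S:=\sum_{U\sqcup W=S}c_Uc_W$. By
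Cauchy--Schwarz, $\sum_St_S^2\le2^q\sum_{U,W}c_U^2c_W^2=2^q$. Thus $c^T\Phi c$ is a Rademacher sum
of variance at most $2^qq!$, and Hoeffding's inequality gives
$\Pr[|c^T\Phi c|>\lambda/2]\le2e^{-3N}$. A union bound over the net shows that $\|\Phi\|\le\lambda$
except with probability $2(9/e^3)^N=O(1/n)$.

Each of the $\binom nq\ge n$ independent variables $f_S^2$ has mean $q!$ and variance at most
$2(q!)^2$. By Chebyshev's inequality, their sum is at least
$\frac12q!\binom nq\ge\frac12(n/e)^q$ with probability $1-O(1/n)$.
\end{proof}

\subsection{The Pseudo-expectation}
Assume the conclusion of Lemma~\ref{lem:phi}. For $z$ uniform in $\{\pm1\}^n$, define
\[
\PE P:=\E_z\Bigl[\Bigl(1+\frac1\lambda\sum_{|S|=q}f_Sz^S\Bigr)\,P(z/\sqrt n)\Bigr].
\]
Then $\PE1=1$, and the sphere constraint holds because $z/\sqrt n$ is a unit vector. Given $P$ of
degree at most $k$, expand $P(z/\sqrt n)=\sum_{|U|\le k}c_Uz^U$, and let $c:=(c_U)_{|U|=k}$. The
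symmetric difference of two sets of size at most $k$ has size $q$ only if they are disjoint and
both have size $k$. Therefore
\[
\PE P^2=\sum_{|U|\le k}c_U^2+\frac{c^T\Phi c}{\lambda}\ \ge\ 0,
\]
and $\PE$ is a pseudo-expectation.

The only monomial of degree $q$ that correlates with $z^S$ is $z^S$ itself. Hence
$\PE f=\mu+\Delta$, where $\mu:=\E_zf(z/\sqrt n)$ and
\[
\Delta:=\frac{\sum_Sf_S^2}{n^k\lambda}
\ \ge\ \frac{(n/e)^{2k}}{10\,n^k\,(2q)^k\,(2en/q)^{k/2}}
\ =\ 2^{-O(q)}\Bigl(\frac nq\Bigr)^{q/4}.
\]
Here we used $q!\le q^q$ and $N\le(2en/q)^k$. As a function of $\A$, the number $\mu$ has mean zero
and variance $\|\E_z(z/\sqrt n)^{\otimes q}\|^2\le1$. Together with Claim~\ref{clm:max}, this shows
that $|\mu|\le\sqrt n/2\le\Amax\le\sos_q(f)$ with probability $1-O(1/n)$. In that event
$\Delta=\PE f-\mu\le2\,\sos_q(f)$.

Finally, \eqref{eq:whp} at SoS degree $2\lfloor n/2\rfloor$ gives $\Amax\le2^{O(q)}\sqrt n$ with
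probability at least $1-9^{-n}$. Dividing, and using $\sqrt q\le2^q$, we have proved the following.

\begin{theorem}
In the setting of Theorem~\ref{thm:q}, with probability $1-O(1/n)$,
\[
\frac{\sos_q(f)}{\Amax}\ \ge\ 2^{-O(q)}\Bigl(\frac nq\Bigr)^{q/4-1/2}.
\]
\end{theorem}

\appendix
\section{Upper Bound for Tensors of Odd Order}\label{app:odd}

Let $\A$ be a Gaussian tensor of order $d=2r+1\ge3$. A prime denotes an independent copy.

\subsection{Cauchy--Schwarz and Decoupling}

\begin{lemma}\label{lem:dec}
Let $t$ and $d-t$ be at most $q/2$, and suppose that $f=\sum_{\ell=1}^Lw_\ell f_\ell$. Here $w$ is
a fixed vector of degree-$t$ forms with $\|w\|^2=\|x\|^{2t}$. The $f_\ell$ are forms of degree
$d-t$ that depend linearly on $\A$ and satisfy $\E f_\ell(x)^2=\|x\|^{2(d-t)}$. Then
\[
\mom{\nu(f)}^2\le L+2\,\mom{\nu(h)},\qquad\text{where }h:=\sum_\ell f_\ell f'_\ell .
\]
\end{lemma}
\begin{proof}
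Claim~\ref{clm:sos} gives $\nu(f)^2\le\nu(\sum_\ell f_\ell^2)$. Next,
\[
\sum_\ell f_\ell^2=L\|x\|^{2(d-t)}+\E_{\A'}\sum_\ell(f_\ell+f'_\ell)(f_\ell-f'_\ell).
\]
The pair $(\A+\A',\A-\A')$ has the law of $(\sqrt2\A,\sqrt2\A')$, so the last sum has the law of
$2h$. By Claim~\ref{clm:sos}(b) and Jensen's inequality,
$\mom{\nu(f)}^2\le\mom{\nu(f)^2}\le L+2\,\mom{\nu(h)}$.
\end{proof}

\subsection{The Main Range: \texorpdfstring{$q\ge2d-2$}{q >= 2d-2}}

Write $f=\sum_{\ell\in[n]}x_\ell f_\ell$, where $f_\ell$ is the form of the $\ell$-th slice of
$\A$. Use the lifts of Section~\ref{sec:even} with $s:=d-2=2r-1$. Let
\[
K_\ell:=\sum_{I,J\in[n]^r}\A'[(\ell)\oplus I\oplus J]\,X_{IJ},
\]
which is an order-$r$ lift of $f'_\ell$. The matrix $\sum_{I,J\in[n]^r}G_{IJ}\otimes X_{IJ}$, with
independent Gaussian $G_{IJ}$, is an $n\times n$ array of independent copies of $K_1$. Its first
block column and its first block row each have the law of $(K_1,\dots,K_n)$. So
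Lemmas~\ref{lem:block} and~\ref{lem:lift}(b) give
\begin{equation}\label{eq:K}
\mom{\sigma(K_\ell)}\lesssim\sqrt n\,\theta^r .
\end{equation}
Now condition on $\A'$, and split off a Gaussian matrix from each $f_\ell$:
\[
h=\sum_{\ell\in[n]}\ \sum_{I,J\in[n]^{r-1}}(x^TG_{\ell IJ}x)\cdot x^Ix^Jf'_\ell .
\]
The polynomial $x^Ix^Jf'_\ell$ has the order-$s$ lift $Z_{\ell IJ}:=X_{IJ}K_\ell=K_\ell X_{IJ}$.
Summing first over $I$ and $J$, with the first expression in $\sum Z^TZ$ and the second in
$\sum ZZ^T$, gives $\sigma(Z_{\ell IJ})\le\theta^{r-1}\sigma(K_\ell)$. Apply Lemma~\ref{lem:cert},
and then average over $\A'$ using \eqref{eq:K}. This yields
\[
\mom{\nu(h)}\lesssim n\,(120\,n/q)^{d/2-1}.
\]
Lemma~\ref{lem:dec} with $t=1$ and $L=n$ now gives \eqref{eq:goal}.

\subsection{The Lowest Degrees: \texorpdfstring{$d<q<2d-2$}{d < q < 2d-2}}

This range is empty for $d=3$, and it lies outside the divisibility assumption made in the proofs
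of \cite{BGL17}. Here $\sum_\ell f_\ell^2$ would have degree above $q$, so we apply
Cauchy--Schwarz to $r$ indices at once. No lifts are needed.

Let $N$ be the least multiple of $n$ that is at least $\binom{n+r-1}{r}$. Then
$N\le\min\{n^r,16^n\}$, and $N\le2(2en/r)^r\le2(22\,n/q)^r$ because $q<4r$. Fix an $N$-dimensional
subspace of $(\R^n)^{\otimes r}$ that contains the symmetric tensors. Let $w\in\R^N$ list the
coordinates of $x^{\otimes r}$ in an orthonormal basis of this subspace. By rotation invariance,
$f=\sum_{\ell\in[N]}w_\ell\cdot(x^TT_\ell w)$ with independent $n\times N$ Gaussian matrices
$T_\ell$. Lemma~\ref{lem:dec} applies with $t=r$, $L=N$ and
\[
h=(x\otimes w)^TH\,(w\otimes x),\qquad H:=\sum_\ell T_\ell\otimes(T'_\ell)^T .
\]
Since $r+1\le q/2$, Claim~\ref{clm:sos} gives $\nu(h)\le\|H\|$.

Cut $T_\ell$ into square blocks, $T_\ell=\sum_{b\in[N/n]}G_{\ell b}\otimes\e_b^T$. Then
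$H=\sum G_{\ell b}\otimes Z_{\ell b}$ for the $N\times N$ matrices
$Z_{\ell b}:=\e_b^T\otimes(T'_\ell)^T$, and
\[
\sum_{\ell,b}Z_{\ell b}^TZ_{\ell b}=\Id\otimes\sum_\ell T'_\ell(T'_\ell)^T,\qquad
\sum_{\ell,b}Z_{\ell b}Z_{\ell b}^T=\frac Nn\sum_\ell(T'_\ell)^TT'_\ell .
\]
The sums on the right are Gram matrices of Gaussian matrices of shapes $n\times N^2$ and
$nN\times N$. So $\mom{\sigma(Z_{\ell b})}\lesssim N$ by \eqref{eq:gauss}, and
Lemma~\ref{lem:block}, applied conditionally on $\A'$, gives $\mom{H}\lesssim\sqrt n\,N$. Therefore
\[
\mom{\nu(f)}^2\lesssim\sqrt n\,(22\,n/q)^r\lesssim n\,(22\,n/q)^{d/2-1}.
\]
The two ranges together give the following, which completes the proof of Theorem~\ref{thm:d}.

\begin{theorem}
The bound \eqref{eq:goal} holds for odd $d\ge3$.
\end{theorem}

\end{document}
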